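# Classical Annealing of Sherrington-Kirkpatrick Spin Glass Using Resummed Linear-Response Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a classical annealing scheme for the $N$-spin Sherrington-Kirkpatrick (SK) model in which the local susceptibilities are frozen during each stage. The mean-field dynamics within a stage is then linear, so many sweeps can be done at once by repeated squaring. We prove that $k$ stages bring the mean energy per spin within $\Delta=O(k^{-2})$ of the Parisi value, for $k$ up to $N^{1/5-o(1)}$. The exponent 2 is optimal, as $N\to\infty$, among schemes that alternate stages of linear operations with one-site updates. The parallel time is $O(\Delta^{-1/2}\log^2N)$, whereas the best previous algorithm takes $\Delta^{-1}$ successive sweeps. With fast matrix multiplication, the total cost is $N^{17/8+o(1)}\Delta^{-1/2}$ for $N^{-1/2+o(1)}\le\Delta\le N^{-1/4}$. At the smallest $\Delta$ this lowers the best known cost from $N^{5/2}$ to $N^{19/8}$. As in earlier rigorous work, the one-site functions determined by the Parisi solution are taken as known.

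## I. INTRODUCTION

The SK model [1] couples $N$ Ising spins through independent Gaussian bonds and is a standard test of optimization in frustrated systems. Its ground state energy per spin tends to the Parisi value $E^0=-0.76316\ldots$ [2–4]. Numerical studies put the finite-size correction at about $N^{-2/3}$ [5], and this has been proved as an upper bound [6].

The question here is how quickly one can reach energy $E^0+\Delta$. Das, Biswas and Chakrabarti [7] annealed continuous local magnetizations with the Suzuki-Kubo rule and a modified Thouless-Anderson-Palmer (TAP) reaction field. They found numerically that $\Delta\sim N^{-2/3}$ after order $N$ sweeps, that is, $\Delta^{-3/2}$ sweeps, at a cost $N^3$. On the rigorous side, Montanari [8] and El Alaoui, Montanari and Sellke [9], building on Subag [10], reached any fixed $\Delta$ by incremental message passing. Jekel, Sandhu and Shi [11] did so with Hessian steps. The full replica symmetry breaking that these works assume has since been proved [12–14]. The best quantitative result is that of Herman, Chakrabarti, Kim and Ozgul [15]. They use order $1/\Delta$ successive matrix-vector products, at cost $O(N^2/\Delta)$, for $\Delta\ge N^{-1/2+o(1)}$.

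Here we improve both the number of sequential steps and the total cost (Table I). In a stage that raises the spin glass order parameter by $\delta$, the linear response of the spins is fed back immediately. Only the nonlinear response, of variance about $\delta^2$, waits for the next stage. This turns a loss of order $\delta$ into one of order $\delta^2$. We first define the dynamics and analyze one stage. We then bound the final energy, count the cost, and prove the matching lower bound. Our guarantee stops at $\Delta=N^{-1/2+o(1)}$, so it does not cover the accuracy $N^{-2/3}$ observed in Ref. [7].

**TABLE I.** Resources needed to reach residual energy $\Delta$, up to factors $N^{o(1)}$. The first row is numerical and the others are proved.

| Method | Sequential steps | Operations | Range of $\Delta$ |
|---|---|---|---|
| Suzuki-Kubo annealing [7] | $\Delta^{-3/2}$ | $N^2\Delta^{-3/2}$ | $\Delta\sim N^{-2/3}$ |
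| Herman et al. [15] | $\Delta^{-1}$ | $N^2\Delta^{-1}$ | $\Delta\ge N^{-1/2}$ |
| This work, fewest stages | $\Delta^{-1/2}$ | $N^{9/4}\Delta^{-1/2}$ | $\Delta\ge N^{-2/5}$ |
| This work, lowest cost | $N^{1/8}\Delta^{-1/2}$ | $N^{17/8}\Delta^{-1/2}$ | $N^{-1/2}\le\Delta\le N^{-1/4}$ |

## II. LINEAR-RESPONSE DYNAMICS IN SHERRINGTON-KIRKPATRICK SPIN GLASSES

The Hamiltonian is
$$H(\sigma)=-\sum_{i<j}J_{ij}\sigma_i\sigma_j ,\qquad \sigma_i=\pm1,$$
with independent centered Gaussian $J_{ij}$ of variance $1/N$. For an algorithm with output $\sigma$, put
$$\Delta=\mathbb E H(\sigma)/N-E^0 .$$
The mean ground state energy per spin is at least $E^0$ for every $N$ [3,6]. Hence $\Delta$ also bounds the mean gap to the true ground state of the sample. Let $A$ be the symmetric matrix $J$ completed by an independent Gaussian diagonal of variance $2/N$.

On $\mathbb R^N$ we use $\langle u,v\rangle=N^{-1}\sum_iu_iv_i$ and its norm $\|u\|$. Coefficient vectors carry the Euclidean norm $|a|$. For an $N\times s$ matrix, $V^*=V^{\mathsf T}/N$, and operator norms refer to these two norms. The letters $C,c$ denote positive absolute constants, and $a\lesssim b$ means $a\le C(\log N)^Cb$.

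**The Parisi solution.** For nonnegative, nondecreasing, integrable $\gamma$ on $[0,1)$, let $\Phi$ solve
$$\partial_q\Phi+\tfrac12\big(\Phi_{xx}+\gamma(q)\Phi_x^2\big)=0,\qquad \Phi(1,x)=|x| .$$
Then $-E^0$ is the minimum of $\Phi(0,0)-\frac12\int_0^1q\gamma\,dq$ [4]. Fix the minimizer. With $B$ a Brownian motion, define
$$dX_q=\gamma(q)M_q\,dq+dB_q,\qquad X_0=0, \tag{1}$$
where $M_q=\Phi_x(q,X_q)$ is the magnetization. Let $D_q=\Phi_{xx}(q,X_q)$ be the susceptibility and $\chi(q)=\mathbb ED_q$. We use the following known facts.

- For $q<1$, $|\Phi_x|<1$ and $\Phi_{xx}>0$. The $x$-derivatives of $\Phi$ are bounded and continuous away from $q=1$ [13].
- The function $\gamma$ is strictly increasing, and $\mathbb EM_q^2=q$ for all $q$ [13,14].
- Consequently $M_1=\pm1$ and $\int_0^1\chi\,dq=-E^0$ [9].

Itô's formula gives
$$dM=D\,dB,\qquad dD=-\gamma D^2\,dq+\Phi_{xxx}\,dB. \tag{2}$$
Thus $\mathbb ED_q^2=1$, and $\chi$ is nonincreasing with values in $[0,1]$. We also need bounds near $q=1$; related ones appear in Ref. [15].

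**Lemma 1.** Let $L(q)=5\,[\log(4/(1-q))/(1-q)]^{1/2}$. Then $\gamma(q)\le L(q)$ and $D_q\le L(q)$. For $q\le u<1$,
$$1-L(u)^2(u-q)\le\mathbb E[D_qD_u]\le1 .$$

*Proof.* Write $\mathbb E_q$ for conditional expectation at time $q$. By (2), $\mathbb E_q\int_q^1D_v^2dv=1-M_q^2$ and
$$D_q=\mathbb E_qD_u+\mathbb E_q\int_q^u\gamma D_v^2\,dv. \tag{3}$$
Letting $u\to1$ gives $D_q\ge\gamma(q)(1-M_q^2)$. So $f=(1-M^2)^{1/2}$ has drift $-D^2/(2f^3)\le-\gamma^2f/2$, and
$$1-q=\mathbb Ef_q^2\le\mathbb Ef_q\le\exp\Big(-\tfrac12\int_0^q\gamma^2\Big).$$
Apply this at $(1+q)/2$. Since $\gamma$ is increasing, $\gamma(q)^2\le\frac4{1-q}\log\frac2{1-q}$.

Averaging (3) over $u\in[q,(1+q)/2]$ and using Cauchy-Schwarz gives
$$D_q\le\sqrt{2/(1-q)}+\gamma\big((1+q)/2\big)\le L(q).$$
Finally, multiply (3) by $D_q$ and take expectations to get the lower bound on $\mathbb E[D_qD_u]$. The upper bound is Cauchy-Schwarz. ∎

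The function $L$ is increasing and integrable, and $L((1+q)/2)\le2L(q)$.

**The schedule.** The order parameter $q$ plays the role of the cooling parameter. The response $\Phi_x(q,\cdot)$ replaces the hyperbolic tangent of Ref. [7] and sharpens to the sign function as $q\to1$.

Fix an accuracy $0<\epsilon\le1/4$ and an integer $1\le S\le\epsilon^{-1/2}$. Start from $q=\bar q=0$, where $\bar q$ records the last refresh of the susceptibilities. While $1-q>2\epsilon$, define a new stage as follows. With $L=L(q)$, its number of sweeps is
$$s=\max\Big\{1,\ \min\big\{S,\lfloor1/(4L\sqrt\epsilon)\rfloor\big\}\Big\}.$$
If $16sL^2(q-\bar q)>1$, refresh by setting $\bar q=q$. Then choose $\delta\in[\epsilon,s\epsilon]$ and weights $h_0,\dots,h_{s-1}$ such that
$$\rho=\frac1\delta\int_q^{q+\delta}\mathbb E[D_{\bar q}D_v]\,dv,\qquad h_n=\sqrt\epsilon\,\rho^n,\qquad \sum_{n<s}h_n^2=\delta. \tag{4}$$
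A solution exists by the intermediate value theorem, because $0<\rho\le1$. The stage advances $q$ to $q+\delta$.

In all cases $s\epsilon\le(1-q)/2$, so $L(q+\delta)\le2L$. For $s\ge2$, Lemma 1 gives
$$1-\rho\le4L^2(s\epsilon+q-\bar q)\le1/(2s).$$
Hence $\delta\ge s\epsilon/3$, which also holds for $s=1$. Moreover $1/s\le1/S+8L\sqrt\epsilon$. The number of stages $k$ and the total number of sweeps $K$ therefore satisfy
$$k\le\frac3\epsilon\int_0^1\Big(\frac1S+8L\sqrt\epsilon\Big)dq\le\frac C{S\epsilon},\qquad K\le\frac3\epsilon. \tag{5}$$
The final value of $q$ lies in $[1-2\epsilon,1-\epsilon]$, so
$$\sum_{\rm stages}\delta L^2\le\int_0^{1-\epsilon}L^2dq\le C\log^2(1/\epsilon). \tag{6}$$

**The dynamics.** The state is a vector of local fields $x$, initially zero, with magnetizations $m_i=\Phi_x(q,x_i)$. Let $D$ be the diagonal matrix of the susceptibilities $\Phi_{xx}(\bar q,x_i)$ recorded at the last refresh, and put $\kappa=\operatorname{Tr}D/N$. The algorithm multiplies $A$ only by a growing orthonormal family of vectors, which we call *probes*. Let $P$ project onto the orthogonal complement of the probes of earlier stages. A stage has four steps.

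1. Put $u_{-1}=0$ and $u_0=Pm/\|Pm\|$. If $Pm=0$, as in the first stage, use an independent Gaussian vector in place of $m$. Iterate the linearized TAP equation
$$u_{n+1}=PD\,(PAu_n-\kappa u_{n-1}),\qquad 0\le n\le s-2. \tag{7}$$
2. Apply Gram-Schmidt to $u_0,\dots,u_{s-1}$ to obtain the new probes $e_0,\dots,e_{s-1}$.
3. Let $\Pi_n$ project onto all probes up to and including $e_n$. With independent standard Gaussian vectors $\zeta_n$, set
$$g_n=(1-\Pi_n)Ae_n+\Pi_n\zeta_n,\qquad \xi=\sum_{n<s}h_ng_n. \tag{8}$$
4. Independently at each site, advance $x_i$ from $q$ to $q+\delta$ by Eq. (1), with the Brownian increment conditioned to equal $\xi_i$.

After the last stage, set $\sigma_i=\pm1$ independently with probabilities $(1\pm m_i)/2$.

The fields (8) are Reeves's construction [16], which rests on Gaussian conditioning [17]. Their use for the SK model, the choice of $Pm$ as a probe, and the reconstruction of a Brownian path from one field are due to Ref. [15]. For $S=1$ our scheme is essentially theirs. The new ingredients are the linear chain (7) and the weights (4).

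**Theorem 1.** There are absolute constants $C_0,C$ with the following property. If $N\ge C_0$ and
$$N\ge(\epsilon^{-2}+S^3\epsilon^{-1})(\log N)^{C_0}, \tag{9}$$
then the annealing ends after $k\le C/(S\epsilon)$ stages and has $\Delta\le C\epsilon$. In particular, $S=\lfloor\epsilon^{-1/2}\rfloor$ gives $\Delta\le C/k^2$ for $k\le N^{1/5}/(\log N)^C$.

The proof occupies Secs. II A and II B. It starts from the following form of the conditioning identity [16,17].

**Lemma 2.** Let orthonormal probes $e_j$ be chosen successively, each as a function of the earlier $Ae_l$, $\zeta_l$ and independent randomness. Define $g_j$ by (8). Then $g_j$ is a standard Gaussian vector independent of everything generated before it. With $V=[e_j]$ and $G=[g_j]$,
$$AV=G+V(G^*V+W). \tag{10}$$
Here $W$ is symmetric, with independent centered Gaussian entries of variance at most $6/N$.

*Proof.* Given the past, $A$ is still a Gaussian orthogonal matrix ensemble on the complement of the earlier probes. So $(1-\Pi_j)Ae_j$ is standard Gaussian on the range of $1-\Pi_j$. It is independent of $\langle e_j,Ae_j\rangle$, which has variance $2/N$. The term $\Pi_j\zeta_j$ supplies the missing directions.

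For $l<j$ we have $\langle e_l,Ae_j\rangle=\langle g_l,e_j\rangle$. Comparing components gives (10), with
$$W_{lj}=-\langle e_l,\zeta_j\rangle\quad(l<j),\qquad W_{jj}=\langle e_j,Ae_j\rangle-2\langle e_j,\zeta_j\rangle .$$
Given the past, these entries have a fixed product Gaussian law. ∎

The lemma applies to our probes, because $u_{n+1}$ uses $A$ only on probes up to $e_n$. Since $D>0$, the vector $(1-\Pi_n)u_{n+1}$ has a nondegenerate conditional Gaussian law on the range of $1-\Pi_n$. Thus step 2 is almost surely well defined.

By (4), $\xi$ has independent $N(0,\delta)$ entries. The sites therefore carry exactly independent copies of the diffusion (1), with $\sigma_i$ distributed as $M_1$. Given a site's path, the conditional mean of $g_{n,i}$ is $h_n\xi_i/\delta$.

### A. The case of constant susceptibility

Consider one stage and assume (9). We show that its probes follow the linear response $e_{n+1}\approx Dg_n$, with an error that grows only polynomially in $s$. Tracking a residual inside the span of the probes is an idea from Li and Wei [18].

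**Lemma 3.** For $s\ge2$, with probability at least $1-N^{-3}$,
$$\big\|[e_1,\dots,e_{s-1}]-D[g_0,\dots,g_{s-2}]\big\|\le\eta,\qquad \eta\lesssim L\sqrt{(s^3+K)/N}.$$

*Proof.* Here $V,G,W$ denote the blocks belonging to this stage. Put
$$\nu=\sqrt{s/N},\qquad \mu=K/N,\qquad \lambda=sL\nu+sL^2\mu .$$
Since $sL\le\epsilon^{-1/2}$ and $K\le3/\epsilon$, condition (9) gives
$$s\lambda\le\sqrt{\frac{s^3}{N\epsilon}}+\frac3{N\epsilon^2}\le C(\log N)^{-C_0/2},\qquad \lambda\le CL\sqrt{\frac{s^3+K}N}. \tag{11}$$

*Concentration.* Bernstein's inequality gives $|\operatorname{Tr}D^2/N-1|\lesssim L/\sqrt N$. Conditionally on the start of the stage, $G$ is standard Gaussian. For a fixed symmetric matrix $\Omega$, the Hanson-Wright inequality [19] and a net on the unit sphere of $\mathbb R^s$ give
$$\|G^*\Omega G-N^{-1}\operatorname{Tr}\Omega\|\lesssim\nu\,(N^{-1}\operatorname{Tr}\Omega^2)^{1/2}+\nu^2\|\Omega\| .$$
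Each of these bounds can be arranged to fail with probability at most $N^{-4}$.

Set $Z=PDPG$. Apply the last bound to $PDP$, $PDPDP$, $PD^2P$ and $(PDP-D)^2$, using $\operatorname{rank}(1-P)\le K$ and $\|D\|\le L$. Together with elementary Gaussian bounds, this yields
$$\begin{gathered}
\|G^*Z-\kappa\|\lesssim\nu+L\mu,\qquad \|Z^*Z-1\|\lesssim\lambda/s,\qquad \|DPG\|\le1+1/s,\\
\|Z-DG\|\lesssim L\sqrt\mu,\qquad \|W\|+|G^*e_0|\lesssim\nu,\qquad |Z^*e_0|\lesssim L\nu .
\end{gathered} \tag{12}$$
The rest of the proof is deterministic.

*The reaction term.* Write $U=[u_0,\dots,u_{s-1}]=VT$. The matrix $T$ is upper triangular with positive diagonal, and $\|T\|\ge1$. Denote its columns by $t_n$, with $t_{-1}=0$, and define
$$d_n=G^*u_n+Wt_n-\kappa t_{n-1}.$$
Equation (10) gives $PAu_n-\kappa u_{n-1}=PGt_n+Vd_n$. Hence
$$\begin{aligned}
u_{n+1}&=Zt_n+PDVd_n,\\
d_{n+1}&=(G^*PDV)\,d_n+(G^*Z-\kappa)t_n+Wt_{n+1},
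\end{aligned} \tag{13}$$
with $d_0=G^*e_0+Wt_0$.

By (12), the matrix whose columns are $d_0$ and the inhomogeneous terms in the second line has norm $\lesssim(\nu+L\mu)\|T\|$. Also $\|G^*PDV\|\le1+1/s$. Summing the recursion gives
$$\|[d_0,\dots,d_{s-1}]\|\lesssim s(\nu+L\mu)\|T\| .$$
Let $Z'$ consist of the first $s-1$ columns of $Z$, and let $T'$ be the leading $(s-1)\times(s-1)$ block of $T$. The first line of (13) becomes
$$\big\|[u_1,\dots,u_{s-1}]-Z'T'\big\|\lesssim\lambda\|T\|. \tag{14}$$

*Conditioning of $T$.* Put $F=U^*U-1=T^{\mathsf T}T-1$. Let $\Sigma$ be the shift for which $(\Sigma^{\mathsf T}F\Sigma)_{n+1,n'+1}=F_{nn'}$, with zero first row and column. By (12) and (14),
$$\|F-\Sigma^{\mathsf T}F\Sigma\|\lesssim\lambda\|T\|^2 .$$
Since $\Sigma^s=0$, it follows that $\|F\|\lesssim s\lambda(1+\|F\|)$. For large $C_0$, (11) gives $\|F\|\le1/2$. Thus $T$, $T^{-1}$ and $T'^{-1}$ all have norm at most 2.

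*Identification of the probes.* Put $Q=T\operatorname{diag}(1,T'^{-1})$, which is upper triangular with positive diagonal. By (14), $\|VQ-[e_0,Z']\|\lesssim\lambda$. By (12), $\|Q^{\mathsf T}Q-1\|\lesssim\lambda$.

We now use the standard perturbation argument for Cholesky factors [20]. For $\Gamma=Q-1$,
$$\Gamma+\Gamma^{\mathsf T}=(Q^{\mathsf T}Q-1)-\Gamma^{\mathsf T}\Gamma .$$
Triangular truncation has norm $O(\log s)$, so
$$\|\Gamma\|\le C\log s\,\big(\|Q^{\mathsf T}Q-1\|+\|\Gamma\|^2\big).$$
The Cholesky factor is continuous along the segment from $1$ to $Q^{\mathsf T}Q$, and $\lambda$ is small by (11). Therefore $\|\Gamma\|\lesssim\lambda$, and $\|V-[e_0,Z']\|\lesssim\lambda$. The bound on $Z-DG$ in (12), together with (11), completes the proof. ∎

Let $m$ and $m'$ be the magnetizations before and after the stage. Let $\Pi$ project onto all probes up to the end of the stage. Define
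$$y=m'-m-\sum_{n=1}^{s-1}h_ne_n,\qquad \theta=\|\Pi y\|+\big|\|y\|-\sqrt\epsilon\big| .$$
The vector $y$ is the part of the response passed on to the next stage. The next lemma says that it is nearly orthogonal to all probes and has norm nearly $\sqrt\epsilon$.

**Lemma 4.** $\mathbb E\theta^2\lesssim\delta L^2(S^3+\epsilon^{-1})/N+N^{-3}$.

*Proof.* Put $R=m'-m-D\sum_{n=0}^{s-2}h_{n+1}g_n$. By (2) and (4),
$$\mathbb E[(m_i'-m_i)D_{ii}g_{n,i}]=\rho h_n=h_{n+1}.$$
Since $\mathbb ED_{ii}^2=1$ and $\mathbb E(m_i'-m_i)^2=\delta$, this gives
$$\mathbb E[R_iD_{ii}g_{n,i}]=0\quad(n\le s-2),\qquad \mathbb ER_i^2=\delta-\sum_{n\ge1}h_n^2=\epsilon .$$
Given the start of the stage, the $R_i$ are independent and centered. Their fourth moments are at most $CL^4\delta^2$, by Lemma 1 and Burkholder's inequality.

Let $\Pi_0$ project onto the probes known at the start, including $e_0$. Independence of the sites gives
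$$\mathbb E\|\Pi_0R\|^2\le CL^2\delta\,\frac KN,\qquad \sum_{n\le s-2}\mathbb E\langle Dg_n,R\rangle^2\le CL^4\delta\,\frac sN,$$
$$\mathbb E\big(\|R\|-\sqrt\epsilon\big)^2\le\frac{\mathbb ER_1^4}{N\epsilon}\le CL^4\delta\,\frac sN .$$
On the event of Lemma 3 we have $\|y-R\|\le\eta\sqrt\delta$ and
$$\|\Pi R\|\le\|\Pi_0R\|+\Big(\sum_{n\le s-2}\langle Dg_n,R\rangle^2\Big)^{1/2}+\eta\|R\| .$$
For $s=1$ these hold with $\eta=0$. Off that event, $\theta\le7$. The claim follows from $\epsilon\le\delta$, $K\le3/\epsilon$ and $sL^2\lesssim1/\epsilon$. ∎

### B. Annealing of SK spin glass with linear-response dynamics

We now prove Theorem 1. Label the stages $w=1,\dots,k$. Let $q_w$, $m_w$ and $\Pi^w$ be the order parameter, the magnetization and the projection onto all probes after stage $w$. Lemma 4, (6) and (9) give
$$\sum_w\mathbb E\theta_w^2\le\epsilon,\qquad K/N\le\epsilon. \tag{15}$$
Put $r_w=\|(1-\Pi^w)m_w\|$. By step 1, $m_{w-1}$ lies in the span of the probes up to the first probe of stage $w$. Thus $(1-\Pi^w)m_w=(1-\Pi^w)y_w$, and
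$$|r_w-\sqrt\epsilon|\le\theta_w. \tag{16}$$

For the analysis only, append one more probe so that $\sigma$ lies in the span. Now let $V,G,W$ refer to all the probes, and write $\sigma=Va$ with $|a|=1$. Let $h$ collect all the weights, with a zero in the last place. The blocks of $a$ and $h$ belonging to stage $w$ are denoted by $a^w$ and $h^w$.

*The coefficients are close to the weights.* Given the history up to the end of stage $w$, the $\sigma_i$ are independent with means $m_{w,i}$. So $\mathbb E\langle e,\sigma-m_w\rangle^2\le1/N$ for any probe $e$ known by then. There are three kinds of coefficient.

- The first probe of stage $w$ is known after stage $w-1$, and $\langle e_0,m_{w-1}\rangle=r_{w-1}$. This differs from $h_0=\sqrt\epsilon$ by at most $\theta_{w-1}$, or by $\sqrt\epsilon$ when $w=1$.
- The other probes of stage $w$ satisfy $\langle e_n,m_w\rangle=h_n+\langle e_n,y_w\rangle$. The squares of these errors sum to at most $\theta_w^2$.
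- The last coefficient is at most $r_k+\|\sigma-m_k\|$ in absolute value, and $\mathbb E\|\sigma-m_k\|^2=1-q_k\le2\epsilon$.

With (15) and (16), we obtain
$$\mathbb E|a-h|^2\le C\epsilon. \tag{17}$$

*The energy.* By (10),
$$-H(\sigma)/N=a\cdot G^*\sigma+\tfrac12a\cdot Wa-\operatorname{Tr}A/(2N).$$
Let $\chi_w$ be the average of $\chi$ over stage $w$, and put $b=\mathbb E\,G^*\sigma$. By (2), $b$ equals $\chi_wh^w$ on block $w$ and vanishes in the last place. Independence of the sites gives $\mathbb E|G^*\sigma-b|^2\le(K+1)/N$. Also $\mathbb E\|W\|^2\le CK/N$.

The quantities $h\cdot(G^*\sigma-b)$, $h\cdot Wh$ and $\operatorname{Tr}A$ have mean zero. Subtracting them and using Cauchy-Schwarz with (15) and (17) gives
$$-\mathbb EH(\sigma)/N\ge\mathbb E\,b\cdot a-C\epsilon. \tag{18}$$
Next,
$$2\,b\cdot a=\sum_w\chi_w\big(\delta_w+|a^w|^2-|a^w-h^w|^2\big).$$
By the conditional Jensen inequality,
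$$\sum_{v\le w}\mathbb E|a^v|^2=\mathbb E\|\Pi^w\sigma\|^2\ge\mathbb E\|\Pi^wm_w\|^2=q_w-\mathbb Er_w^2\ge q_w-C\epsilon .$$
Since $1\ge\chi_1\ge\dots\ge\chi_k\ge0$, summation by parts gives
$$\sum_w\chi_w\mathbb E|a^w|^2\ge\sum_w\chi_w\delta_w-C\epsilon .$$
Therefore
$$\mathbb E\,b\cdot a\ge\int_0^{q_k}\chi\,dq-C\epsilon\ge-E^0-C\epsilon .$$
Together with (18) and (5), this proves Theorem 1. ∎

### C. Algorithmic cost

We count exact real operations. The schedule, the functions $\Phi_x,\Phi_{xx}$ and the one-site map of step 4 do not depend on $J$. We take them as known, at unit cost per evaluation. This is the convention of Refs. [8,9,15], extended to step 4. Reference [15] integrates the one-site diffusion explicitly, but that is not its dominant cost. Our operation count is unchanged even if each one-site update is charged $N$ operations.

Suppose that $N\times N$ matrices can be multiplied in $N^{\omega+o(1)}$ operations. One may take $\omega=9/4$ [21], or the older value $\omega=2.372$ [22].

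**Corollary.** Assume (9).

(a) With polynomially many processors, the annealing takes parallel time $O(k\log^2N)$. In particular, $\Delta\le C\epsilon$ is reached in parallel time $O(\epsilon^{-1/2}\log^2N)$ for $\epsilon\ge N^{-2/5}(\log N)^C$.

(b) For either value of $\omega$ and $N^{-1/2}(\log N)^C\le\epsilon\le N^{2-\omega}$, $\Delta\le C\epsilon$ is reached with $N^{1+\omega/2+o(1)}\epsilon^{-1/2}$ operations.

*Proof.* Equation (7) reads $(u_{n+1},u_n)=\mathcal T(u_n,u_{n-1})$, where
$$\mathcal T=\begin{pmatrix}PDPA&-\kappa PD\\1&0\end{pmatrix}.$$
Given the powers $\mathcal T^{2^j}$ with $2^j\le S$, all the $u_n$ follow from $O(\log S)$ block products, each of which doubles the number of known iterates [23]. The powers take parallel time $O(\log^2N)$. Gram-Schmidt takes the same time, by inverting the leading Gram matrices in parallel [24]. This proves (a).

For (b), take $S=\lfloor N^{1-\omega/2}\epsilon^{-1/2}\rfloor$. Then $1\le S\le N^{1/8}$ and (9) holds. We recompute the powers only when $D$ is refreshed, in the spirit of lazy updates for linear programming [25].

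At a refresh, $\int_{\bar q}^qL^2\ge c/S$ for the old $\bar q$. Indeed, if $1-\bar q\le2(1-q)$, then $L(\bar q)\ge L(q)/2$ and the refresh rule gives the bound. Otherwise the integral exceeds $25\log2$. By (6) there are $O(S\log^2N)$ refreshes, each costing $N^{\omega+o(1)}$.

Between refreshes only $P$ changes, by rank at most $S$ per stage. Hence $\mathcal T$ changes by a matrix of rank $O(S)$, known in factored form. The identity
$$\mathcal T'^2-\mathcal T^2=\mathcal T(\mathcal T'-\mathcal T)+(\mathcal T'-\mathcal T)\mathcal T'$$
updates the stored powers one after another, with ranks at most $O(S^2)=O(N^{1/4})$. A matrix product with two dimensions $O(N)$ and the third at most $N^{0.32}$ costs $N^{2+o(1)}$ [22]. This covers the updates, the iterates and the fields (8). Gram-Schmidt within a stage costs $O(NS^2)$. The total is
$$S\,N^{\omega+o(1)}+N^{2+o(1)}/(S\epsilon)=N^{1+\omega/2+o(1)}\epsilon^{-1/2}.\qquad∎$$

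At $\epsilon=N^{-1/2+o(1)}$ the cost is $N^{19/8+o(1)}$ for $\omega=9/4$, and $O(N^{2.44})$ for $\omega=2.372$. Both are below the $N^{5/2}$ of Ref. [15].

### D. Optimality of the annealing time

We finally show that no other use of linear operations within a stage improves on $k^{-2}$.

A *$k$-stage scheme* keeps a list of vectors in $\mathbb R^N$, together with independent identically distributed seeds at the sites. A *site function* depends on the seed at a site and on the entries there of the vectors listed **at the start of the current stage**. It is Lipschitz in those entries, uniformly in the seed, and square integrable when they vanish. Each stage adds vectors to the list by any finite number, independent of $N$, of the following operations:

- evaluating a site function;
- multiplying a listed vector, site by site, by a bounded site function;
- multiplying a listed vector by $A$ (or by $J$, since $\|A-J\|\to0$);
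- forming a linear combination whose coefficients converge in probability to constants as $N\to\infty$.

After stage $k$, a last site function gives $m\in[-1,1]^N$, which is rounded independently.

A single stage can thus apply any polynomial in $J$ and in frozen diagonal matrices. The class contains $k$ iterations of message passing. It also contains our annealing at fixed $\epsilon$. The map in step 4 is Lipschitz by Gronwall's inequality, with the Brownian bridge as a seed. The projection coefficients converge by the first step of the proof below, and the norms we divide by stay away from zero by Sec. II A and (16).

**Theorem 2.** There is an absolute $c>0$ such that every $k$-stage scheme has $\lim_{N\to\infty}\Delta\ge c/k^2$.

*Proof. The large-$N$ limit.* We use state evolution [17] in the following form. There are independent standard normal variables $g_1,\dots,g_K$ and orthonormal random variables $e_1,\dots,e_K$, where $e_j$ is a function of the seed and $g_1,\dots,g_{j-1}$. Every listed vector is within $o(1)$ in norm, in probability, of a vector of independent copies of a square-integrable function of the seed and the $g_j$. On the span of the $e_j$, multiplication by $A$ becomes
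$$v\mapsto\sum_j\big(\mathbb E[ve_j]\,g_j+\mathbb E[vg_j]\,e_j\big). \tag{19}$$

This follows by induction over the operations. Before multiplying a vector by $A$, orthogonalize its limit against the earlier $e_l$. If the remainder is nonzero, use the corresponding vector of independent copies, after Gram-Schmidt, as the next probe in Lemma 2. Then (10), the law of large numbers and the boundedness of $\|A\|$ give (19). The other operations preserve convergence in norm. For multiplication by a bounded site function, truncate the other factor.

Applying (19) once more to the output gives
$$-\lim\mathbb EH(\sigma)/N=\sum_ja_j\,\mathbb E[\sigma g_j],\qquad a_j=\mathbb E[\sigma e_j].$$
Here $\sigma=\pm1$ is the limiting one-site output. The extra probe contributes nothing, since its $g$ is independent of $\sigma$.

All four operations preserve the following property: *each variable created in a stage is affine in the $g_j$ of that stage, with coefficients known at its start.* In particular, this holds for the $e_j$ of the stage.

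*A Brownian clock.* Change the signs of pairs $(e_j,g_j)$ so that $a_j\ge0$, and put $p_j=\sum_{l\le j}a_l^2\le1$. With independent bridges, build a Brownian motion on $[0,1]$ such that $B_{p_j}-B_{p_{j-1}}=a_jg_j$. The limiting energy is then $-\mathbb E[\sigma B_1]$, and each stage occupies an interval of times.

Let $\mathcal F_q$ contain the seed, $B$ up to time $q$, and the $g_j$ with $p_j\le q$. For $q\ge p_K$, let it also contain $\sigma$. Put $Y_q=\mathbb E[\sigma|\mathcal F_q]$.

For $p_{j-1}\le q<p_j$, the variable $\hat Y_q=\sum_{l\le j}a_le_l$ is $\mathcal F_q$-measurable and is the orthogonal projection of $Y_q$ onto $e_1,\dots,e_j$. Hence
$$\mathbb EY_q^2-q\ge\mathbb E(Y_q-\hat Y_q)^2. \tag{20}$$
For $q\ge p_K$ we have $\mathbb EY_q^2=1$.

*Duality.* We use the control representation of Refs. [4,9]. Put $\tilde X_q=B_q+\int_0^q\gamma Y\,dv$ and $\tilde M_q=\Phi_x(q,\tilde X_q)$. Itô's formula gives
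$$\mathbb E|\tilde X_1|=\Phi(0,0)+\int_0^1\gamma\,\mathbb E\big[Y\tilde M-\tfrac12\tilde M^2\big]dq .$$
Also $\mathbb E[\sigma B_1]\le\mathbb E|\tilde X_1|-\int_0^1\gamma\,\mathbb EY^2dq$. Writing $\Delta$ for its limit, we obtain
$$2\Delta\ge\int_0^1\gamma(q)\Big[\mathbb EY_q^2-q+\mathbb E(Y_q-\tilde M_q)^2\Big]dq. \tag{21}$$
If $p_K<1/2$, this gives $2\Delta\ge\int_{1/2}^1\gamma(q)(1-q)\,dq>0$, and we are done.

Otherwise, let $X$ solve (1) with the same $B$. On $[0,1/2]$ the drift is Lipschitz, so Gronwall's inequality and (21) give $\mathbb E(\tilde X_q-X_q)^2\le C\Delta$. Since $\gamma(1/4)>0$, Eqs. (20) and (21) now imply
$$\int_{1/4}^{1/2}\mathbb E(M_q-\hat Y_q)^2dq\le C\Delta. \tag{22}$$

*The nonlinear response.* Let $p<q$ lie in $[1/4,1/2]$ and within one stage. Define
$$\psi=\Phi_{xxx}(p,X_p),\qquad \Xi=\psi\,\big[(B_q-B_p)^2-(q-p)\big].$$
Given $\mathcal F_p$, the variable $\hat Y_q$ is affine in centered variables that are jointly Gaussian with $B_q-B_p$. Hence $\mathbb E[\hat Y_q\Xi]=0$. On the other hand, two applications of (2) give
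$$\mathbb E[M_q\Xi]=2\int_p^q\mathbb E[\psi D_v(B_v-B_p)]\,dv=(q-p)^2\big(\mathbb E\psi^2+o(1)\big),$$
uniformly as $q-p\to0$.

Because $\mathbb ED^2=1$, Eq. (2) also gives $\mathbb E\Phi_{xxx}^2=2\gamma\,\mathbb ED^3\ge2\gamma$ for almost every time. By continuity, $\mathbb E\psi^2\ge2\gamma(1/4)$. Finally $\mathbb E\Xi^2\le C(q-p)^2$. Cauchy-Schwarz now yields an absolute $\delta_0>0$ such that
$$\mathbb E(M_q-\hat Y_q)^2\ge c(q-p)^2\qquad\text{for }q-p\le\delta_0 .$$

Cut $[1/4,1/2]$ into at most $k+C$ intervals $I$, each inside one stage and of length at most $\delta_0$. Taking $p$ to be the left endpoint of each interval, (22) gives
$$C\Delta\ge c\sum_I|I|^3\ge c'/(k+C)^2 .\qquad∎$$

## III. DISCUSSIONS AND CONCLUSION

Theorems 1 and 2 determine the best residual energy after $k$ stages of linear operations, in the thermodynamic limit, to be of order $k^{-2}$. Both bounds come from the quadratic response of a spin to the fields of the current stage. Its variance is of order $\delta^2$, and no linear operation can feed it back before the stage ends. Everything else can be resummed. This shortens the parallel time and, with fast matrix multiplication, brings the total cost below $N^2/\Delta$.

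The results have limits. They concern a dynamics built on the Parisi response function, and they do not decide whether the Suzuki-Kubo rule of Ref. [7] reaches $E^0$. The operation counts are asymptotic and assume exact arithmetic; we make no claim about practical speed or numerical stability. The restriction $\Delta\ge N^{-1/2+o(1)}$ arises because the probes use up a fraction $K/N\sim1/(N\Delta)$ of the available directions. Extending the present cost bound to $\Delta\sim N^{-2/3}$ would require reusing those directions, which we have not done.

In conclusion, freezing the susceptibilities reduces the number of annealing stages for the SK model to the optimal order $\Delta^{-1/2}$. It also reaches residual energy $N^{-1/2+o(1)}$ in $N^{19/8+o(1)}$ operations.
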